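\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\begin{document}

\title{Size Independent Convergence Estimates for the Kohn-Sham Equations and Sharp Spectral Bounds for the LDOS Preconditioner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kohn-Sham equations at positive temperature, with Coulomb interaction and a concave local exchange-correlation energy, are treated as a nonconvex saddle point problem.
A self-consistent field method with separate step sizes for the Hartree and the exchange-correlation potential is shown to have an asymptotic rate that depends only on the temperature, the largest density and the stability constant of the solution, and not otherwise on the size or composition of the system.
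The proof rests on explicit, asymptotically sharp eigenvalue bounds for the preconditioner based on the local density of states (LDOS).
With a single step size this preconditioner can fail at a stable solution, whatever the damping.
For discrete models a global estimate with size independent constants is obtained.

\smallskip
\noindent{\bf Keywords:} Kohn-Sham equations, self-consistent field iteration, charge sloshing, saddle point problems, robust preconditioning

\smallskip
\noindent{\bf Mathematics Subject Classification (2020):} 65F08, 65H10, 65N25, 81Q05
\end{abstract}

\section{Introduction}

Our subject is the iterative solution of the Kohn-Sham equations at inverse temperature $\beta>0$: Find potentials $U$ and $V$ such that
\begin{equation}\label{KS}
  KV=\rho-b,\quad U=e'(\rho)
  \quad\text{with}\quad
  \rho(x)=\sum_i f(E_i)\,|\psi_i(x)|^2 .
\end{equation}
Here $(E_i,\psi_i)$ are the orthonormal eigenpairs of $A=H+U+V$, $f(E)=1/(1+\exp(\beta E))$, $b$ is the nuclear charge density, and $e$ is the exchange-correlation energy density. We assume $e''<0$, as for the Dirac exchange $e(\rho)=-C\rho^{4/3}$. Spin is omitted.

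In the continuous setting the domain is a flat torus $\Omega$ of arbitrary size, $H=-\frac12\Delta+V_{\rm ext}$ with a bounded potential $V_{\rm ext}$, and $K=-\varepsilon\Delta$ with a constant $\varepsilon>0$. The Fermi level is included in the Hartree potential $V$, and the first equation enforces charge neutrality. In the finite dimensional setting $x$ runs through $n$ points, $H$ and $K$ are matrices, and integrals are sums. Functions are identified with multiplication operators.

A self-consistent field (SCF) method diagonalizes $A$ once per step. On a domain of diameter $L$ the operator $K^{-1}$ has eigenvalues of order $L^2$, and the number of steps of a simply damped method typically grows like $L^2$. This effect is called charge sloshing. Kerker's preconditioner \cite{kerker} removes it in homogeneous metals. Elliptic preconditioners for inhomogeneous systems were proposed in \cite{linyang}. Herbst and Levitt \cite{herbst} introduced the parameter-free choice $K+D$, where
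\[
  D(x)=-\sum_i f'(E_i)\,|\psi_i(x)|^2
\]
is the local density of states. In their experiments it removes charge sloshing in systems made of metals, insulators and vacuum. An extension to magnetic systems is given in \cite{barat}.

Much less has been proved. Damped SCF converges near a nondegenerate minimizer, see \cite{ckl}, but with a damping that depends on the system. Size independent results are available for the convex Hartree model $e=0$. Levitt \cite{levitt} proved local convergence of the Kerker iteration for a small defect in a periodic crystal, and pointed to the nonconvexity of $e$ as the obstacle in the Kohn-Sham case. Cai and Lindsey \cite{cai} obtained a global sublinear rate for a mirror descent method. Their constant involves the row sum norm of the interaction matrix, which is unbounded in $L$ for the Coulomb interaction. To our knowledge, no size independent estimate has been established for an SCF method applied to (\ref{KS}) with $e\neq0$, and no bound for the LDOS preconditioner in inhomogeneous systems.

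We will give such estimates for the following method. Given $(U,V)$, compute the eigenpairs of $A$, solve the nonlinear Poisson equation
\begin{equation}\label{corr}
  K(V+W)=\sum_i f\big(E_i+W(x)\big)\,|\psi_i(x)|^2-b
\end{equation}
for $W$, and set
\begin{equation}\label{step}
  V^+=V+\alpha W,\qquad U^+=U+\tau\,\big(e'(\rho)-U\big).
\end{equation}
Equation (\ref{corr}) is the corrector of Trellakis, Galick, Pacelli and Ravaioli \cite{trellakis}. Replacing it by the LDOS step $(K+D)W=\rho-b-KV$ does not change the linearization of the method at a solution, so our estimates of the linearized method cover both versions. The essential point is that $\tau$ is chosen smaller than $\alpha$, by a factor that does not depend on the size of the system.

Sect.~\ref{general} analyzes the linearized method as a block preconditioned iteration for a saddle point problem, under three assumptions. Sect.~\ref{continuous} verifies two of them for every continuous system; the third is the stability of the solution. The global estimate for the finite dimensional setting is the topic of Sect.~\ref{finite}. Concluding remarks follow, and a trace inequality is proved in the appendix.

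\section{The general case}
\label{general}

Fix a solution of (\ref{KS}). A small change $W$ of the total potential changes the density by $-\chi W$, where, see, e.g., \cite{levitt},
\begin{equation}\label{chi}
  \langle\chi W,W\rangle=\sum_{i,j}w_{ij}\,|W_{ij}|^2,
  \quad
  w_{ij}=\frac{f(E_i)-f(E_j)}{E_j-E_i},
  \quad
  W_{ij}=\langle W\psi_j,\psi_i\rangle ,
\end{equation}
and $w_{ij}=-f'(E_i)$ if $E_i=E_j$. We put
\[
  N=K+\chi,\quad M=K+D,\quad S=\big(-e''(\rho)\big)^{1/2}.
\]
The forms $N$ and $M$ are coercive on $\mathcal V=H^1(\Omega)$ or $\RR^n$, and $S$ is bounded and invertible on $\mathcal Y=L^2(\Omega)$ or $\RR^n$. If $Sy$ and $v$ denote the errors in $U$ and $V$, the linearization of (\ref{corr}), (\ref{step}) reads
\begin{equation}\label{lin}
  \begin{bmatrix}y^+\\ v^+\end{bmatrix}
  =\begin{bmatrix}y\\ v\end{bmatrix}
  -\begin{bmatrix}\tau I&0\\0&-\alpha M^{-1}\end{bmatrix}
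   \begin{bmatrix}I-S\chi S&-S\chi\\-\chi S&-N\end{bmatrix}
   \begin{bmatrix}y\\ v\end{bmatrix}.
\end{equation}
The Schur complement of the saddle point operator in (\ref{lin}) is
\[
  \Sigma=I-S\chi S+S\chi N^{-1}\chi S .
\]
From $\chi\le N$ we get $\chi N^{-1}\chi\le\chi$, and hence $\Sigma\le I$.

We call the solution \emph{stable with constant $\gamma>0$} if $\Sigma\ge\gamma I$. For invertible matrices $K$ and $\chi$ this means
\begin{equation}\label{hess}
  \chi^{-1}+K^{-1}+e''(\rho)\ \ge\ \gamma\,\big(\chi^{-1}+K^{-1}\big).
\end{equation}
The left-hand side is the Hessian of the free energy as a function of the density. So stability is the usual condition for a nondegenerate local minimizer. It cannot be omitted, since (\ref{lin}) has nonzero fixed points if $\Sigma$ has a kernel.

\begin{theorem}\label{thm:lin}
Assume that
\begin{equation}\label{ass}
  \lambda_-M\le N\le\lambda_+M,\qquad S\chi S\le\xi I,\qquad \Sigma\ge\gamma I
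\end{equation}
with positive constants, and let
\[
  0<\alpha\le\frac1{2\lambda_+},\qquad 0<\tau\le\frac{\alpha\lambda_-}{1+3\xi}.
\]
Then each step of (\ref{lin}) multiplies
\[
  Q=\langle\Sigma y,y\rangle+\langle Nz,z\rangle
  \quad\text{with}\quad z=v+N^{-1}\chi Sy
\]
by a factor of at most $1-\gamma\tau$.
\end{theorem}

\begin{proof}
Equip $\mathcal V$ with the inner product $(\cdot,\cdot)=\langle N\cdot,\cdot\rangle$. Then $B=M^{-1}N$ is self-adjoint with spectrum in $[\lambda_-,\lambda_+]$. The operator $\Gamma=N^{-1}\chi S\colon\mathcal Y\to\mathcal V$ has the adjoint $\Gamma^*=S\chi$, and $\Gamma^*\Gamma\le S\chi S\le\xi I$. With $p=\Sigma y$ and $q=\Gamma^*z$, (\ref{lin}) becomes
\[
  y^+=y-\tau(p-q),\qquad z^+=z-\alpha Bz-\tau\,\Gamma(p-q).
\]
Using $\Sigma\le I$ and $\|Bz\|^2\le\lambda_+(Bz,z)$ we obtain
\begin{align*}
  \langle\Sigma y^+,y^+\rangle&\le\langle\Sigma y,y\rangle-2\tau\langle p,p-q\rangle+\tau^2\|p-q\|^2,\\
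  \|z^+\|^2&\le\|z\|^2-2\alpha(1-\alpha\lambda_+)(Bz,z)-2\tau\langle q,p-q\rangle+2\tau^2\xi\|p-q\|^2 .
\end{align*}
The mixed terms $\langle p,q\rangle$ cancel in the sum. Therefore,
\[
  Q^+-Q\le-2\tau\|p\|^2+2\tau\|q\|^2+2\tau^2(1+2\xi)\big(\|p\|^2+\|q\|^2\big)-\alpha\lambda_-\|z\|^2 .
\]
Since $\alpha\lambda_-\le1/2$, we have $2\tau(1+2\xi)\le1$. Together with $\|q\|^2\le\xi\|z\|^2$ this gives
\[
  Q^+-Q\le-\tau\|p\|^2-(\alpha\lambda_--3\tau\xi)\|z\|^2\le-\tau\big(\|p\|^2+\|z\|^2\big).
\]
The assertion follows from $\|p\|^2\ge\gamma\langle\Sigma y,y\rangle$ and $\gamma\le1$.
\end{proof}

The second assumption in (\ref{ass}) is easy to verify. With
\[
  c_i=\cosh\frac{\beta E_i}2,\qquad s=s_{ij}=\frac\beta2\,|E_i-E_j|,\qquad f_i=f(E_i),
\]
the addition formulas give
\begin{equation}\label{w}
  w_{ij}=\frac{\beta}{4c_ic_j}\,\frac{\sinh s}{s}
  =\frac\beta2\,\frac{\tanh s}{s}\,\big(f_i(1-f_j)+f_j(1-f_i)\big)\le\frac\beta2(f_i+f_j).
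\end{equation}
By Parseval's identity, $\chi\le\beta\rho$. Hence we can always take
\begin{equation}\label{xi}
  \xi=\beta\,\max_x\,\rho(x)\,|e''(\rho(x))| .
\end{equation}
For the Dirac exchange this is a multiple of $\beta\max\rho^{1/3}$. Regions of vacuum, where $e''$ is very large, therefore do no harm.

Theorem~\ref{thm:lin} has no analogue for the usual density mixing, which applies one step size and the preconditioner $(I+DK^{-1})^{-1}$ to the whole residual. Its iteration matrix is $I-\alpha T$ with
\[
  T=(I+DK^{-1})^{-1}\Big(I+\chi\big(K^{-1}+e''(\rho)\big)\Big).
\]
Consider two points at fixed Fermi level, with
\[
  H=\begin{bmatrix}0&t\\t&0\end{bmatrix},\quad
  K^{-1}=\diag\big(\tfrac13,9\big),\quad
  b=\big(\tfrac12,\tfrac12\big),
\]
and with the energies $e_1(m)=-\frac13(m-\frac12)^2$ and $e_2(m)=-\frac{17}4(m-\frac12)^2$ at the two points. Then $U=V=0$ is a solution. Choose $\beta$ and $t$ such that $\sinh(\beta t)=9\beta t$, $t>0$, and $\beta=4\cosh^2(\beta t/2)$. We find
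\[
  D=I,\quad
  \chi=\begin{bmatrix}5&-4\\-4&5\end{bmatrix},\quad
  \chi^{-1}+K^{-1}+e''(\rho)=\frac1{18}\begin{bmatrix}4&8\\8&19\end{bmatrix}.
\]
The last matrix is positive definite, so the solution is stable by (\ref{hess}). However, $\tr T=-\frac12+\frac7{20}<0$. Thus $T$ has an eigenvalue with negative real part, and $I-\alpha T$ has spectral radius greater than 1 for every $\alpha>0$.

\section{The continuous case}
\label{continuous}

It remains to compare $N$ and $M$. Let $U$ and $V$ be bounded, so that $\rho$ is continuous and positive. The only quantity that enters the comparison is
\[
  \theta=\beta^2\omega^2\quad\text{with}\quad\omega^2=\frac1\varepsilon\max_x\rho(x).
\]
Physically, $\omega$ is the plasma frequency at the largest density.

\begin{theorem}\label{thm:ldos}
For every torus and every bounded potential the following holds:
\begin{enumerate}
\item We have $\lambda_-(\theta)M\le N\le\lambda_+(\theta)M$ with
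\[
  \lambda_-(\theta)=\inf_{s>0}\frac{4s^2+\theta}{4s^2+\theta\,s\coth s},\qquad
  \lambda_+(\theta)=\sup_{s>0}\frac{4s^2+\theta}{4s^2+\theta\,s/\sinh s}.
\]
\item We have
\[
  \frac1{\lambda_-(\theta)}\le1+\min\Big\{\frac\theta{12},\frac{\sqrt\theta}4\Big\},\qquad
  \lambda_+(\theta)\le1+\frac\theta{24}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By density it suffices to consider real Lipschitz functions $W$. We write all three forms $\chi$, $D$ and $K$ in terms of the nonnegative numbers $m_{ij}=w_{ij}|W_{ij}|^2$.

By (\ref{chi}), $\langle\chi W,W\rangle=\sum m_{ij}$. Parseval's identity and (\ref{w}) give
\[
  \langle DW,W\rangle=\sum_{i,j}r_{ij}\,m_{ij}
  \quad\text{with}\quad
  r_{ij}=\frac{w_{ii}+w_{jj}}{2w_{ij}}=\frac{s}{\sinh s}\cdot\frac12\Big(\frac{c_i}{c_j}+\frac{c_j}{c_i}\Big).
\]
Since $|\log(c_i/c_j)|\le s$, it follows that
\begin{equation}\label{r}
  \frac{s}{\sinh s}\le r_{ij}\le s\coth s .
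\end{equation}

Integration by parts yields the Thomas-Reiche-Kuhn sum rule
\[
  \sum_j(E_j-E_i)|W_{ij}|^2=\langle(A-E_i)W\psi_i,W\psi_i\rangle=\frac12\int_\Omega|\nabla W|^2|\psi_i|^2 .
\]
We multiply by $2f_i$ and sum over $i$. The double series converges absolutely, because $A$ is bounded below and $\sum_if_i(1+|E_i|)<\infty$. After symmetrizing in $i$ and $j$ we obtain
\begin{equation}\label{sumrule}
  \int_\Omega\rho\,|\nabla W|^2=\sum_{i,j}(E_i-E_j)^2m_{ij}=\frac4{\beta^2}\sum_{i,j}s_{ij}^2\,m_{ij}.
\end{equation}

With $k_0=\int_\Omega(\varepsilon-\rho/\omega^2)|\nabla W|^2\ge0$ we therefore have
\[
  \langle NW,W\rangle=k_0+\sum_{i,j}\Big(\frac{4s_{ij}^2}\theta+1\Big)m_{ij},\qquad
  \langle MW,W\rangle=k_0+\sum_{i,j}\Big(\frac{4s_{ij}^2}\theta+r_{ij}\Big)m_{ij}.
\]
Now $\lambda_-\le1\le\lambda_+$, and the first part follows term by term from (\ref{r}). The second part is a consequence of
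\[
  s\coth s-1\le\min\{s^2/3,\,s\},\qquad 1-\frac s{\sinh s}\le\frac{s^2}6,\qquad 4s^2+\theta\ge4s\sqrt\theta .\qedhere
\]
\end{proof}

The comparison of a susceptibility with an equal-time quantity by means of a double commutator is familiar from statistical mechanics, see \cite{dls}. Here the double commutator (\ref{sumrule}) is absorbed by the Poisson operator.

Both bounds in the first part are asymptotically sharp as $\theta\to\infty$. Take a circle of length $L$, $A=-\frac12\partial_x^2-\mu$ and $W=\cos(2\pi x/L)$. Let $\delta=2\pi^2/L^2$ be the first spectral gap and $s=\beta\delta/2$. The density is constant, and $\varepsilon$ can be adjusted to give any value of $\theta$. For $\mu=\pm\delta/2$ and $s\to\infty$, the values of the forms $K$, $\chi$ and $D$ at $W$, divided by $f(-\mu)/\delta$, are asymptotic to
\[
  \frac{4s^2}\theta,\quad1,\quad3s\exp(-s)\quad(\mu=\delta/2),
  \qquad\qquad
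  \frac{4s^2}\theta,\quad1,\quad s\quad(\mu=-\delta/2).
\]
With $s=\log\theta$ in the first case and $s=\sqrt\theta/2$ in the second, the quotient $\langle NW,W\rangle/\langle MW,W\rangle$ is asymptotic to
\[
  \frac{\theta}{4\log^2\theta}\qquad\text{and}\qquad\frac4{\sqrt\theta},
\]
respectively. The second value matches the lower bound in the theorem. The first one matches $\lambda_+(\theta)$: for fixed $0<a<1$, the quotient defining $\lambda_+$ is at most $\sinh s/s\le\theta^a$ if $s\le a\log\theta$, and at most $1+\theta/(4a^2\log^2\theta)$ otherwise.

Theorems \ref{thm:lin} and \ref{thm:ldos}, together with (\ref{xi}), give our first main result.

\begin{theorem}\label{thm:cont}
Let $(U,V)$ be a bounded solution of (\ref{KS}) on a torus, stable with constant $\gamma$. Let $\xi$ be given by (\ref{xi}), and let
\[
  \alpha=\frac1{2+\theta/12},\qquad\tau=\frac{\alpha}{(1+\sqrt\theta/4)(1+3\xi)} .
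\]
Then the linearized method (\ref{lin}) is a contraction in the norm $Q^{1/2}$, with factor at most $(1-\gamma\tau)^{1/2}$.
\end{theorem}

No periodicity of the material, no spectral gap and no lower bound on $\rho$ or $D$ is required.

\begin{remark}
{\rm
By (\ref{r}) and (\ref{sumrule}), the elliptic operator $\widetilde M=M-\frac{\beta^2}{24}\nabla\cdot(\rho\nabla)$ satisfies $N\le\widetilde M\le(1+\theta/8)N$. It is also parameter-free, and it lowers the bound for the condition number from $O(\theta^{3/2})$ to $O(\theta)$.
}
\end{remark}

\section{The finite dimensional case}
\label{finite}

Let $H\in\mathbb C^{n\times n}$ be Hermitian and $K\in\RR^{n\times n}$ symmetric and positive semidefinite, and write $|W|_K^2=\langle KW,W\rangle$. We assume that either $K$ is definite, or its kernel consists of the constants and $0<\sum_xb_x<n$. The two matrices are linked by the assumption
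\begin{equation}\label{eta}
  \sum_{x,x'}|H_{xx'}|^2(W_x-W_{x'})^2\le\eta\,|W|_K^2\quad\text{for all }W\in\RR^n .
\end{equation}
If $H$ has hopping amplitudes of modulus at most $t$ on the edges of a connected graph and $K$ is $\varepsilon$ times its Laplacian, then (\ref{eta}) holds with $\eta=2t^2/\varepsilon$. This covers tight-binding models and finite differences. The diagonal of $H$ is arbitrary.

The energy $e\in C^1[0,1]\cap C^2(0,1]$ may depend on the point $x$, which we suppress in the notation. We assume that
\begin{equation}\label{kappa}
  0<-m\,e''(m)\le\kappa\quad\text{for }0<m\le1,\qquad e'(0)-e'(1)\le\kappa .
\end{equation}
The Dirac exchange satisfies (\ref{kappa}) without regularization. Since $0<\rho_x<1$, the box $\mathcal U=\prod_x[e'(1),e'(0)]$ is invariant under (\ref{step}) for $\tau\le1$. Throughout this section
\[
  c=\frac{\beta^3\eta}{96},\qquad\xi=\max\{1,\beta\kappa\}.
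\]

Let $F(E)=\beta^{-1}\log(1+\exp(-\beta E))$, so that $F'=-f$, and put
\begin{align*}
  J(U,V)&=\tfrac12|V|_K^2+\langle b,V\rangle+\tr F(H+U+V),\\
  G(U)&=\sum_x\max_{0\le m\le1}\big(e(m)-U_x\,m\big).
\end{align*}
Both functions are convex, and the solutions of (\ref{KS}) are the critical points of $G-J$. The function $J$ is Nier's dual functional \cite{nier}, and $G-J$ is a form of the Harris functional \cite{harris}.

By Jensen's inequality, $\tr F(A)\ge\sum_xF(A_{xx})$, and $F(E)\ge\max\{0,-E\}$. Hence $J$ is coercive in $V$, uniformly for $U\in\mathcal U$. It is also strictly convex in $V$. We denote the minimizer by $V^*(U)$ and the minimal value by $J^*(U)$. For the same reasons the function
\[
  \widetilde J(W)=\tfrac12|V+W|_K^2+\langle b,V+W\rangle+\sum_{x,i}F(E_i+W_x)\,|\psi_i(x)|^2
\]
has a unique minimizer, which is the solution of (\ref{corr}).

We measure the errors in the two equations of (\ref{KS}) by the nonnegative quantities
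\[
  h=J(U,V)-J^*(U),\qquad g=G(U)+\langle U,\rho\rangle-\sum_xe(\rho_x).
\]
They vanish simultaneously exactly at the solutions.

\begin{lemma}\label{lem:trace}
For all $U$, $V$ and $W$ we have $|\widetilde J(W)-J(U,V+W)|\le\frac c2\,|W|_K^2$.
\end{lemma}

The proof is given in the appendix. The lemma controls the step in $V$.

\begin{lemma}\label{lem:hartree}
If $W$ solves (\ref{corr}) and $0<a\le1/(1+c)$, then
\[
  J(U,V+aW)\le J(U,V)-\frac{a}{1+c}\,h .
\]
\end{lemma}

\begin{proof}
Write $J_0=J(U,V)=\widetilde J(0)$. Lemma~\ref{lem:trace} and the convexity of $\widetilde J-\frac12|\cdot|_K^2$ give
\[
  J(U,V+aW)\le(1-a)J_0+a\widetilde J(W)+\frac a2\big(ca-(1-a)\big)|W|_K^2\le(1-a)J_0+a\widetilde J(W).
\]
Let $Z=V^*(U)-V$ and $\sigma=1/(1+c)$. In the same way,
\[
  \widetilde J(W)\le\widetilde J(\sigma Z)\le J(U,V+\sigma Z)+\frac{c\sigma^2}2|Z|_K^2
  \le J_0-\sigma h+\frac\sigma2\big(c\sigma-(1-\sigma)\big)|Z|_K^2 .
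\]
The last term is zero, and the two estimates combine to the assertion.
\end{proof}

For the step in $U$ we use the residual $d=e'(\rho)-U$ and the remainder
\[
  R(W)=\tr F(A+W)-\tr F(A)+\langle\rho,W\rangle .
\]

\begin{lemma}\label{lem:xc}
Let $U\in\mathcal U$, and let $\rho^*$ be the density belonging to $(U,V^*(U))$. Then, for $|\sigma|\le1/\xi$,
\[
  \sum_x\rho_xd_x^2\le3\kappa\,g,\qquad
  R(\sigma d)\le3\xi\sigma^2g,\qquad
  \sigma\langle\rho^*-\rho,d\rangle\le h+3\xi\sigma^2g .
\]
\end{lemma}

\begin{proof}
Fix $x$ and let $m(u)$ be the inverse function of $e'$. With $\rho_x$ held fixed, the contribution of $x$ to $g$ is a convex function of $u=U_x$. It vanishes at $u_0=e'(\rho_x)$ and has the derivative $\rho_x-m(u)$. By (\ref{kappa}), $(\log m)'\le-1/\kappa$, so that
\[
  |\rho_x-m(u)|\ge\rho_x\big(1-\exp(-|u-u_0|/\kappa)\big).
\]
With $\ell=|d_x|/\kappa\le1$, integration shows that the contribution is at least $\rho_x\kappa\,(\ell-1+\exp(-\ell))\ge\rho_x\kappa\,\ell^2/3$. This is the first estimate.

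Next let $X=-\beta A$ and $Y=-\beta W$. The Golden-Thompson inequality on the exterior algebra of $\mathbb C^n$ yields
\[
  \det\big(I+\exp(X+Y)\big)\le\det(I+\exp X\exp Y)=\det(I+\exp X)\,\det\big(I+f(A)(\exp Y-I)\big).
\]
The matrix in the last determinant is similar to a positive definite one. So the logarithm of this determinant is at most $\tr\big(f(A)(\exp Y-I)\big)$, and
\[
  R(W)\le\frac1\beta\sum_x\rho_x\big(\exp(-\beta W_x)-1+\beta W_x\big)\le\beta\sum_x\rho_xW_x^2
  \quad\text{if }\beta\|W\|_\infty\le1 .
\]
Since $\|d\|_\infty\le\kappa$, the second estimate follows from the first.

Finally, let $V^*=V^*(U)$ and $A^*=H+U+V^*$. From $KV^*=\rho^*-b$ we obtain
\begin{equation}\label{hsplit}
  h=\tfrac12|V-V^*|_K^2+h',\qquad h'=\tr F(A)-\tr F(A^*)+\langle\rho^*,V-V^*\rangle\ge0 .
\end{equation}
By convexity, $\tr F(A+W)\ge\tr F(A^*)-\langle\rho^*,V-V^*+W\rangle$, which can be rewritten as $\langle\rho-\rho^*,W\rangle\le h'+R(W)$. The choice $W=-\sigma d$ gives the third estimate.
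\end{proof}

We now come to the second main result. Its proof uses the kind of Lyapunov function that is known from descent-ascent methods with two time scales, see \cite{ljj}, \cite{ykh}.

\begin{theorem}\label{thm:global}
Assume (\ref{eta}) and (\ref{kappa}), and let
\[
  \alpha=\frac1{2(1+c)},\qquad\tau=\frac1{192\,\xi\,(1+c)^2}.
\]
For all $U_0\in\mathcal U$ and $V_0\in\RR^n$ the iterates of (\ref{corr}), (\ref{step}) have the following properties:
\begin{enumerate}
\item We have
\[
  \sum_{k\ge0}\frac{g_k+h_k}n\le\frac2\tau\Big(\kappa+\frac{h_0}n\Big).
\]
\item The iterates are bounded, and every accumulation point solves (\ref{KS}).
\item If an accumulation point is stable with constant $\gamma$, then the whole sequence converges to it, with root convergence factor at most $(1-\gamma\tau)^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider
\[
  \Lambda(U,V)=G(U)-J^*(U)+h=G(U)-2J^*(U)+J(U,V).
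\]
We estimate its three terms after one step. By the convexity of $G$ and the identity $G(e'(\rho))=\sum_x\big(e(\rho_x)-\rho_xe'(\rho_x)\big)$,
\[
  G(U^+)\le G(U)-\tau g-\tau\langle\rho,d\rangle .
\]
The gradient of the convex function $J$ at $(U,V^*(U))$ is $(-\rho^*,0)$. Hence
\[
  -2J^*(U^+)\le-2J^*(U)+2\tau\langle\rho^*,d\rangle .
\]
The convexity of $J$ and Lemma~\ref{lem:hartree} with $a=2\alpha$ give
\begin{align*}
  J(U^+,V^+)&\le\tfrac12J(U,V+2\alpha W)+\tfrac12J(U+2\tau d,V)\\
  &\le J(U,V)-\frac\alpha{1+c}\,h-\tau\langle\rho,d\rangle+\tfrac12R(2\tau d).
\end{align*}
Adding up, we find
\[
  \Lambda^+-\Lambda\le-\frac\alpha{1+c}\,h-\tau g+2\tau\langle\rho^*-\rho,d\rangle+\tfrac12R(2\tau d).
\]
Lemma~\ref{lem:xc} with $\sigma=1/(24\xi)$ and with $\sigma=2\tau$ shows that
\[
  2\tau\langle\rho^*-\rho,d\rangle\le48\,\xi\tau\,h+\frac\tau4\,g,\qquad
  \tfrac12R(2\tau d)\le6\,\xi\tau^2g\le\frac\tau4\,g .
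\]
Since $\alpha/(1+c)=96\,\xi\tau$, we conclude that
\begin{equation}\label{descent}
  \Lambda^+\le\Lambda-\frac\tau2\,(g+h).
\end{equation}
The partial derivatives of $G$ and of $J^*$ lie in $[-1,0]$. Therefore $G-J^*$ varies by at most $\kappa n$ on $\mathcal U$, and summation of (\ref{descent}) proves the first part.

In particular, $h_k$ is bounded, and so is $V_k$ by coercivity. The functions $g$ and $h$ are continuous and tend to zero along the iteration. This proves the second part.

For the third part we replace $W$ by $tW$ in Lemma~\ref{lem:trace} and compare the terms of order $t^2$. This gives $-cK\le D-\chi\le cK$. So the first assumption in (\ref{ass}) holds with $\lambda_+=1/\lambda_-=1+c$, and the second one holds by (\ref{xi}) and (\ref{kappa}). Our step sizes are admissible in Theorem~\ref{thm:lin}, because $96\xi\ge1+3\xi$. Thus the spectral radius of (\ref{lin}) is at most $(1-\gamma\tau)^{1/2}$. By the implicit function theorem the iteration map is continuously differentiable near the solution. Ostrowski's theorem, see \cite[Sect.~10.1]{ortega}, shows that the solution attracts a neighborhood, with a root convergence factor bounded by this spectral radius. The sequence enters that neighborhood, which completes the proof.
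\end{proof}

By Lemma~\ref{lem:xc} and (\ref{hsplit}), $g$ and $h$ dominate the squared residuals:
\[
  \frac1{3\kappa}\sum_x\rho_x\big(e'(\rho_x)-U_x\big)^2+\frac12\,|V-V^*(U)|_K^2\le g+h .
\]
Hence, if $h_0\le n$, an iterate with a squared residual per point of at most $\delta$ occurs among the first $\lceil2(\kappa+1)/(\tau\delta)\rceil$ iterates. This number depends only on $\beta$, $\eta$, $\kappa$ and $\delta$, and no stability assumption is needed for it. If $h_0>n$, then $O\big((1+c)^2\log(2h_0/n)\big)$ preliminary steps with $U$ held fixed reduce $h$ below $n$, by Lemma~\ref{lem:hartree}.

\section{Concluding Remarks}

Once the Hartree and the exchange-correlation potential are given their own step sizes, the local density of states removes charge sloshing from the Kohn-Sham equations at every stable solution. The remaining dependence is on the temperature, the density and the stability constant.

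The results have the following limits. In the continuous setting only the linearized method has been analyzed. In the finite dimensional setting the constants do not depend on the number of points, but they do depend on the mesh size through $\eta$ and $\kappa$. The global estimate concerns residuals; it does not guarantee a global minimizer, nor does it bound the time needed to enter the regime of linear convergence. The step sizes are worst-case values and are very small at low temperature. Spin polarization, gradient corrections and nonlocal pseudopotentials are not covered by the continuous theory.

\section*{Appendix}

We prove Lemma~\ref{lem:trace}. The main step is the inequality
\begin{equation}\label{exp}
  \Big|\tr\exp\big(\mathrm i\zeta(A+W)\big)-\tr\big(\exp(\mathrm i\zeta A)\exp(\mathrm i\zeta W)\big)\Big|
  \le\frac{\zeta^4}{24}\,\|[A,W]\|_F^2,\quad\zeta\in\RR .
\end{equation}
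The corresponding bounds for the real and the imaginary part are due to Kumar and Meka \cite[Corollary 13]{kumar}. For completeness we give a short argument, based on the interpolation that Carlen and Lieb \cite{carlen} use for the Golden-Thompson inequality.

Let $p(E)=\exp(\mathrm i\zeta E)$, $A_t=A+tW$, $Z=p((1-t)W)$ and $\varphi(t)=\tr\big(p(A_t)Z\big)$. The left-hand side of (\ref{exp}) is $|\varphi(1)-\varphi(0)|$. Since $W$ and $Z$ commute, we have, in an eigenbasis of $A_t$ with eigenvalues $\nu_i$,
\[
  \varphi'(t)=\sum_{i,j}\left(\frac{p(\nu_i)-p(\nu_j)}{\nu_i-\nu_j}-\frac{p'(\nu_i)+p'(\nu_j)}2\right)W_{ij}Z_{ji}.
\]
The bracket is the error of the trapezoidal rule for the mean value of $p'$. Its modulus is at most $|\zeta|^3(\nu_i-\nu_j)^2/12$. By Cauchy's inequality,
\[
  |\varphi'(t)|\le\frac{|\zeta|^3}{12}\,\|[A,W]\|_F\,\|[A,Z]\|_F\le\frac{\zeta^4}{12}\,(1-t)\,\|[A,W]\|_F^2 ,
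\]
where we used $|Z_x-Z_{x'}|\le|\zeta|(1-t)|W_x-W_{x'}|$ for the diagonal entries of $Z$. Integration over $[0,1]$ gives (\ref{exp}).

The function $F''(E)=\beta/(4\cosh^2(\beta E/2))$ is the Fourier transform of the positive weight $\phi(\zeta)=\zeta/(2\beta\sinh(\pi\zeta/\beta))$. Consequently,
\[
  F(E)=F(0)-\frac E2+\int_\RR\frac{1-\cos\zeta E}{\zeta^2}\,\phi(\zeta)\,d\zeta,
  \qquad
  \int_\RR\zeta^2\phi(\zeta)\,d\zeta=-F''''(0)=\frac{\beta^3}8 .
\]
The difference
\[
  \widetilde J(W)-J(U,V+W)=\sum_{x,i}F(E_i+W_x)\,|\psi_i(x)|^2-\tr F(A+W)
\]
is linear in $F$ and vanishes for affine $F$. By (\ref{exp}) its modulus is at most $\beta^3\|[A,W]\|_F^2/192$. Finally, $\|[A,W]\|_F^2=\|[H,W]\|_F^2$ is the left-hand side of (\ref{eta}), and the lemma follows.

\end{document}
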